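\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cAdm}{\mathcal{A}dm}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

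\title{The transfer, Nielsen equivalence, and Chen's congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.~Y.~Chen's congruence for the degree, over the
$j$-line, of a component of a Hurwitz space of covers of elliptic curves. It
rests on one counting lemma, a form of the transfer. Applied to a relation
among three elements of the modular group, the lemma gives the geometric
congruence in its precise form. Applied to the braid relation between two
Nielsen moves, it gives a stronger form of the congruence for Nielsen
equivalence classes, using no geometry. As an application, we show that for
$t\ne2$, every orbit of $\bF_q$-points of $x^2+y^2+z^2-xyz=t+2$ off the
coordinate axes has size divisible by the order in $\PSL_2(\bF_q)$ of a
nonscalar matrix of trace $t$.
\end{abstract}

\tableofcontents

\section{Introduction}

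Let $G$ be a finite group. The connected $G$-covers of elliptic curves
unramified away from the origin form a Hurwitz stack, whose components are
modular curves, often noncongruence. These components correspond to orbits of
Nielsen moves on generating pairs of $G$, and for most $G$ no description of
them is known. The main theorem of \cite{Chen} constrains them: up to two
correction factors, the degree of a component over the $j$-line is divisible
by the ramification index of its covers. For $G=\SL_2(\bF_p)$, this was the
last step in the proof of strong approximation for the Markoff equation at all
large primes.

Chen's proof computes degrees of line bundles on a stack of admissible covers.
His group-theoretic statements then require a classification of the degenerate
covers and their automorphisms. Martin \cite{Martin} found an elementary proof
of the Markoff corollary, but it depends on the shape of the Markoff equation
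and does not give the theorem itself. Here we prove the theorem for every $G$,
in both its geometric and its group-theoretic form, by evaluating a finite sum
in two ways.

We state the congruences in \S\ref{ss_main} and the application in
\S\ref{ss_app}. The argument is sketched in \S\ref{ss_summary}, and earlier
work is discussed in \S\ref{ss_related}.

\subsection{The main congruence and Nielsen equivalence}\label{ss_main}

We work over an algebraically closed field of characteristic $0$. Let
$\ol{\cM(1)}$ be the stack of stable genus one curves $E$ with one marked point
$O$, and let $\ol{M(1)}$ be its coarse scheme, the projective $j$-line. Let
$\cAdm(G)$ be the stack of connected admissible $G$-covers $\pi:C\to E$ of such
curves \cite{ACV}.

Fix a connected component $\cX\subset\cAdm(G)$, and let $e$ be the
ramification index of its covers above $O$. Let $\cR$ be a connected component
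of the stack of pairs $(\pi,P)$ with $\pi$ in $\cX$ and $P\in\pi^{-1}(O)$, that
is, of the reduced ramification divisor of the universal cover. Let $\cL$ be
the line bundle on $\cR$ with fiber $T_P^*C$. Write $X,R$ for the coarse
schemes of $\cX,\cR$, and define:
\begin{itemize}
\item $d$, the degree of $R\to X$;
\item $m$, the least positive integer such that the automorphism group of
each geometric point of $\cR$ acts trivially on the fiber of
$\cL^{\otimes m}$.
\end{itemize}

\begin{thm}[Main congruence; {\cite[Theorems 1.3.1, 3.5.1]{Chen}}]
\label{thm_main}
With this notation,
\[
\deg\big(X\to\ol{M(1)}\big)\equiv 0 \mod \frac{12e}{\gcd(12e,md)}.
\]
\end{thm}

We turn to the group-theoretic form. Let $\Pi$ be a free group of rank $2$. The
group $\Out^+(\Pi)\cong\SL_2(\bZ)$ acts on pairs $(a,b)\in G\times G$ modulo
simultaneous conjugation. Its central involution acts by
$\iota:(a,b)\mapsto(a^{-1},b^{-1})$. For an orbit $\cO$, put
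$\ol\cO:=\cO/\langle\iota\rangle$. By covering space theory, the components of
$\cAdm(G)$ correspond to the orbits $\cO$ of \emph{generating} pairs, with
\begin{equation}\label{eq_dictionary}
e=|[a,b]|\qquad\text{and}\qquad\deg\big(X\to\ol{M(1)}\big)=|\ol\cO|.
\end{equation}
None of our proofs uses \eqref{eq_dictionary}; it only serves to read the next
two statements geometrically. For any pair $(a,b)$, define
\[
A_{a,b}:=\{g\in G\;:\;gag^{-1}=a\ \text{ and }\ gbg^{-1}\in b\langle a\rangle\}.
\]
This is a subgroup of the centralizer of $[a,b]$.

\begin{thm}\label{thm_group}
Let $\cO$ be an orbit of pairs, not necessarily generating. Let $c$ be the
commutator of one of its pairs, and let $\chi:C_G(c)\to K$ be a homomorphism to
an additive abelian group. Suppose that $\chi(A_{a,b})=0$ whenever $(a,b)$
represents an element of $\cO$ and $[a,b]=c$. Then
\[
|\ol\cO|\cdot\chi(c)=0.
\]
\end{thm}

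One particular choice of $\chi$ recovers Chen's combinatorial congruences.

\begin{cor}\label{cor_group}
Let $\cO$ be an orbit of generating pairs, with $c$ as above. Put
$d':=[C_G(c):\langle c\rangle]$. Let $m'$ be the least common multiple of the
orders of $A_{a,b}\cap\langle c\rangle$, over all generating pairs with
$[a,b]=c$. Then
\begin{equation}\label{eq_comb}
|\ol\cO|\equiv0\mod\frac{|c|}{\gcd(|c|,m'd')}.
\end{equation}
Moreover, let $\ell$ be a prime, and write $\ord_\ell|c|=r$ and
$\ord_\ell|G|=r+s$.
\begin{itemize}
\item[(a)] If $j\ge0$ and no proper normal subgroup of $G$ has order divisible
by $\ell^{j+1}$, then $\ord_\ell|\ol\cO|\ge r-2s-j$.
\item[(b)] If $G$ is nonabelian simple, $G\not\cong\PSL_2(\bF_q)$ for all $q$,
and $\ell^{r+1}\ge|G|^{1/3}$, then $\ord_\ell|\ol\cO|\ge\lceil r/2\rceil$.
\end{itemize}
\end{cor}

The congruence \eqref{eq_comb} is \cite[Theorem 4.10.5]{Chen}, where $A_{a,b}$
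is written $A_{G,u,h}$ with $(u,h)=(a^{-1},b^{-1})$. Parts (a) and (b) give
\cite[Theorems 1.1.1, 1.1.2]{Chen}.\footnote{We have $|\cO|=2|\ol\cO|$ when
$\iota$ acts nontrivially on $\cO$, and $|\cO|=|\ol\cO|$ otherwise. The extra
factor $2$ in the last sentence of \cite[Theorem 1.1.2]{Chen} belongs to the
first case; the condition printed there appears to have $=$ in place of $\ne$.}
In (a), Chen assumes $r\ge3s+j$ and obtains the bound
$\lceil(r-3s-j)/2\rceil$, which is at most $r-2s-j$.

\subsection{Applications}\label{ss_app}

Through the traces $(\tr a,\tr b,\tr ab)$, the group $\Out^+(\Pi)$ acts on each
generalized Markoff surface
\begin{equation}\label{eq_markoff}
x^2+y^2+z^2-xyz=t+2.
\end{equation}

\begin{thm}\label{thm_markoff}
Let $q$ be a prime power and let $t\in\bF_q-\{2\}$. Let $n$ be the order in
$\PSL_2(\bF_q)$ of a nonscalar element of $\SL_2(\bF_q)$ of trace $t$. If an
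$\bF_q$-point of \eqref{eq_markoff} has at least two nonzero coordinates, then
its $\Out^+(\Pi)$-orbit has size divisible by $n$.
\end{thm}

For $t=-2$ and $q=p$ an odd prime, we have $n=p$, and this is the Markoff
corollary \cite[Theorem 1.2.5]{Chen}. For $t\ne\pm2$ it strengthens
\cite[Theorems 1.2.7, 5.4.4]{Chen}, whose moduli are reduced by a factor coming
from $d'$.

\subsection{Summary of the paper}\label{ss_summary}

In \S\ref{s_transfer} we attach a homomorphism $\Ver$ to a group action with $N$
orbits. It is defined on the permutations commuting with the action, as a sum
over the orbits. The sum involves an auxiliary function but does not depend on
it. We may therefore use a different function for each permutation, chosen to
make all the summands equal.

In \S\ref{s_degrees}, $N$ is the degree of $R$ over the $j$-line. There are
three permutations with $S=UT$, lifting M\"obius transformations which fix $i$,
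$\exp(\pi i/3)$ and $i\infty$. Evaluating at these fixed points gives
\[
\Ver(S)=3N,\qquad\Ver(U)=2N,\qquad\Ver(T)=0
\]
modulo $12e/\gcd(12e,m)$. So $N$ vanishes modulo this number, which is
Theorem~\ref{thm_main}.

In \S\ref{s_nielsen}, the permutations are two conjugate Nielsen moves
$\gamma_1,\gamma_2$. The hypothesis on $\chi$ gives $\Ver(\gamma_1)=0$, whereas
$\Ver((\gamma_1\gamma_2\gamma_1)^2)=N\chi(c)$. This proves
Theorem~\ref{thm_group}. We apply it to $\GL_2(\bF_q)$ in \S\ref{s_markoff}.
Sections \ref{s_nielsen} and \ref{s_markoff} are independent of
\S\ref{s_degrees}.

\subsection{Related work}\label{ss_related}

To our knowledge, Chen's is the only earlier proof of Theorem~\ref{thm_main} or
of \eqref{eq_comb}. It starts from the fact that $\cL$ is an $e$th root of the
Hodge bundle, an idea he credits to de Jong. We use this fact too, in
\S\ref{s_degrees} only. We do not need degrees of line bundles on stacks, the
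finite flat covers used to define them, descent of line bundles to the coarse
space, the degree of the Hodge bundle, or the classification of cusps in
\cite[\S4]{Chen}. The groups $A_{a,b}$ are Chen's, and the deduction of
Corollary~\ref{cor_group}(a),(b) from \eqref{eq_comb} is a streamlined version
of \cite[\S4.12]{Chen}.

The idea of proving such a congruence by summing over an orbit is Martin's
\cite{Martin}; it was extended to other Markoff-like surfaces in \cite{CLM}.
Martin sums the explicit functions $x/yz$, $y/zx$, $z/xy$. The point of the
present argument is that no formula is needed: it is enough that suitable
functions exist, and that is a condition on stabilizers. For the Markoff
surface alone, Martin's proof remains the most direct, since it needs no
matrices. The recent preprint \cite{Chen26} treats the surfaces
\eqref{eq_markoff} over $\bF_p$ by stable reduction, obtaining lower bounds on
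orbit sizes in place of divisibility.

Our tools are classical. The transfer is due to Schur; see
\cite[Chapter 5]{Isaacs}. The operators of \S\ref{s_degrees} are modeled on the
slash operators of fractional weight \cite{Rankin}. The identities of
\S\ref{s_nielsen} are the braid and chain relations for a one-holed torus
\cite{FM}. Mapping such a relation to an abelian group, there by a determinant,
is also how Vafa's theorem in conformal field theory is proved
\cite{Vafa,Etingof}.

\subsection{Notations and conventions}

We write $[a,b]:=aba^{-1}b^{-1}$ and $g\cdot(a,b):=(gag^{-1},gbg^{-1})$. The
order of $g$ is $|g|$, and $\mu_n\subset\bC^\times$ is the group of $n$th roots
of unity. Maps are composed from right to left. Statement numbers in
\cite{Chen} refer to the arXiv version.

\section{The transfer}\label{s_transfer}

\subsection{The counting lemma}

Let a group $H$ act on a set $\Omega$, and let $\psi:H\to K$ be a homomorphism
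to an additive abelian group.

\begin{defn}\label{def_psi}
A \emph{$\psi$-function} is a map $F:\Omega\to K$ with $F(hx)=F(x)+\psi(h)$ for
all $h\in H$ and $x\in\Omega$.
\end{defn}

If $\psi$ vanishes on all point stabilizers, then a $\psi$-function exists:
choose a point $x_0$ in each orbit, and put $F(hx_0):=\psi(h)$.

\begin{lemma}\label{lemma_transfer}
Suppose that $N:=|H\bs\Omega|$ is finite and that a $\psi$-function $F$ exists.
For a permutation $\gamma$ of $\Omega$ commuting with $H$, put
\[
\Ver(\gamma):=\sum_{x\in H\bs\Omega}\big(F(\gamma x)-F(x)\big).
\]
Then $\Ver(\gamma)$ is independent of $F$, and
$\Ver(\gamma\gamma')=\Ver(\gamma)+\Ver(\gamma')$. In particular, if some
$\psi$-function satisfies $F\circ\gamma=F+\kappa$ for a constant $\kappa\in K$,
then $\Ver(\gamma)=N\kappa$.
\end{lemma}

\begin{proof}
The summand depends only on the orbit of $x$, so the sum makes sense. Two
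$\psi$-functions differ by a function $D$ on $H\bs\Omega$. As $\gamma$ permutes
$H\bs\Omega$, we have $\sum D(\gamma x)=\sum D(x)$, which gives independence.
For additivity, write
\[
F(\gamma\gamma'x)-F(x)=\big(F(\gamma\gamma'x)-F(\gamma'x)\big)
+\big(F(\gamma'x)-F(x)\big),
\]
and sum, using that $\gamma'$ permutes $H\bs\Omega$.
\end{proof}

\section{Degrees of components over the $j$-line}\label{s_degrees}

Here we prove Theorem~\ref{thm_main}. The stacks involved are defined over
$\ol{\mathbb{Q}}$, and the statement is unaffected by an extension of
algebraically closed fields. So we work over $\bC$.

\subsection{Covers with a cotangent vector}

We use three standard facts about the moduli spaces in the statement.
\begin{itemize}
\item[(i)] The stack $\cAdm(G)$ is a proper Deligne--Mumford stack. Its map to
$\ol{\cM(1)}$ is quasi-finite, and is \'etale over the locus of smooth curves
\cite[\S\S2--4]{ACV}, \cite[Theorem 5.1.5]{BR}.
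\item[(ii)] A separated Deligne--Mumford stack of finite type over $\bC$ has a
separated coarse space, whose formation commutes with flat base change
\cite{KM}. If the stack is proper and quasi-finite over a variety, then its
coarse space is finite over that variety.
\item[(iii)] Pairs $(E,\omega)$, with $E$ in $\ol{\cM(1)}$ and
$0\ne\omega\in T_O^*E$, are represented by the space $W:=\bC^2-\{0\}$ of
Weierstrass coefficients $(g_2,g_3)$ \cite{Deligne}. Taking periods identifies
the locus $W^0$ of smooth curves with the space of lattices in $\bC$. Scaling
$\omega$ by $u$ scales the lattice by $u$.
\end{itemize}

By the definition of an admissible cover, $\pi$ is given near $P$ by $v=w^e$ in
suitable local coordinates, also in families. Hence $\cR\to\cX$ is finite
\'etale. Moreover $(dw)^{\otimes e}\mapsto dv$ is an isomorphism
$(T_P^*C)^{\otimes e}\to T_O^*E$, independent of the coordinates.

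Let $\cY$ be the complement of the zero section in $\cL$. Let $Y$ be the set of
complex points of its coarse space, with the analytic topology. Thus $Y$ is a
Hausdorff space whose points are the isomorphism classes of triples
$(\pi,P,\theta)$ with $0\ne\theta\in T_P^*C$. The group $\bC^\times$ acts
continuously on $Y$ by scaling $\theta$, and its orbits are the points of $R$.
Define
\[
\phi:Y\to W,\qquad(\pi,P,\theta)\mapsto(E,\theta^{\otimes e}).
\]
Over $W^0$, viewing points as lattices, we have $\phi(uy)=u^e\phi(y)$.

\begin{lemma}\label{lemma_Y}
\begin{itemize}
\item[(a)] The map $\phi$ is proper with finite fibers, and is a covering map
over $W^0$.
\item[(b)] If $u\in\bC^\times$ fixes a point of $Y$, then $u^m=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\cY\to\cR\times_{\ol{\cM(1)}}W$ is a $\mu_e$-torsor. By (i), $\cY\to W$
is therefore proper and quasi-finite, and \'etale over $W^0$. By (ii), the
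coarse space is finite over $W$. Over $W^0$ the curve $C$ is smooth and
connected, so an automorphism of finite order fixing $P$ and $\theta$ is
trivial. There $\cY$ equals its coarse space, which is thus finite \'etale over
$W^0$. This proves (a).

If $(\pi,P,u\theta)\cong(\pi,P,\theta)$, then an automorphism of $(\pi,P)$ acts
on $T_P^*C$ by $u$. Part (b) now follows from the definition of $m$.
\end{proof}

\subsection{Lifts of the upper half plane}

For $\tau$ in the upper half plane $\cH$, put $\Lambda_\tau:=\bZ+\bZ\tau$. Let
\[
\Omega:=\{\text{continuous maps }x:\cH\to Y\text{ with }
\phi(x(\tau))=\Lambda_\tau\text{ for all }\tau\}.
\]
Since $-\Lambda_\tau=\Lambda_\tau$, the group $H:=\mu_{2e}$ acts on $\Omega$.

\begin{lemma}\label{lemma_Omega}
\begin{itemize}
\item[(a)] The number of $H$-orbits on $\Omega$ is
$N:=d\cdot\deg(X\to\ol{M(1)})$.
\item[(b)] For each $x\in\Omega$, the limit
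$x(i\infty):=\lim_{\im\tau\to\infty}x(\tau)$ exists in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\cH$ is simply connected, evaluation at any $\tau$ is a bijection
$\Omega\to\phi^{-1}(\Lambda_\tau)$. Take $\tau$ general. Then
$u^e\Lambda_\tau=\Lambda_\tau$ only for $u\in H$, so each $\bC^\times$-orbit in
$Y$ above $j(\tau)$ meets $\phi^{-1}(\Lambda_\tau)$ in exactly one $H$-orbit.
Hence $H\bs\Omega$ is in bijection with a general fiber of $R\to\ol{M(1)}$,
proving (a).

As $\im\tau\to\infty$, the point $\Lambda_\tau\in W$ tends to
$w_\infty:=(4\pi^4/3,\,8\pi^6/27)\in W$. Choose disjoint open neighborhoods of
the finitely many points of $\phi^{-1}(w_\infty)$. Since $\phi$ is proper,
their union contains $\{x(\tau):\im\tau>B\}$ for large $B$. This set is
connected, so it lies in one of them. The neighborhoods can be taken
arbitrarily small, so (b) follows.
\end{proof}

\subsection{The main congruence}

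\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $M:=12e/\gcd(12e,m)$ and $\xi:=\exp(2\pi i/12e)$, so that
$H=\langle\xi^6\rangle$. If $\xi^k$ fixes a point of $Y$, then $12e\mid km$ by
Lemma~\ref{lemma_Y}(b), so $M\mid k$. By the remark after
Definition~\ref{def_psi}, there is a map of sets $f:Y\to\bZ/M\bZ$ with
\[
f(\xi y)=f(y)+1\qquad\text{for all }y\in Y.
\]
Define $\psi:H\to\bZ/M\bZ$ by $\psi(\xi^6)=6$. For each
$\tau\in\cH\cup\{i\infty\}$, the map $F_\tau(x):=f(x(\tau))$ is a
$\psi$-function on $\Omega$.

Let $\tau^{1/e}$ be the principal branch on $\cH$. Since
$\Lambda_{\tau-1}=\Lambda_\tau$ and $\tau\Lambda_{-1/\tau}=\Lambda_\tau$, the
formulas
\begin{align*}
(Tx)(\tau)&:=x(\tau-1),\\
(Ux)(\tau)&:=\tau^{1/e}\,x(1-1/\tau),\\
(Sx)(\tau)&:=\tau^{1/e}\,x(-1/\tau)
\end{align*}
define permutations of $\Omega$. They commute with $H$ and satisfy $S=UT$.

The three substitutions fix $i\infty$, $\rho:=\exp(\pi i/3)$ and $i$
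respectively. Also $\rho^{1/e}=\xi^2$ and $i^{1/e}=\xi^3$. Therefore
\[
F_{i\infty}\circ T=F_{i\infty},\qquad
F_\rho\circ U=F_\rho+2,\qquad
F_i\circ S=F_i+3.
\]
By Lemma~\ref{lemma_transfer},
\[
3N=\Ver(S)=\Ver(U)+\Ver(T)=2N\qquad\text{in }\bZ/M\bZ.
\]
So $M\mid N$. This says that $12e$ divides
$mN=md\cdot\deg(X\to\ol{M(1)})$, which is the theorem.
\end{proof}

\section{Congruences for Nielsen equivalence classes}\label{s_nielsen}

\subsection{Two Nielsen moves}

Define permutations of $G\times G$ by
\[
\gamma_1(a,b):=(a,ba^{-1}),\qquad\gamma_2(a,b):=(ab,b).
\]
They preserve $[a,b]$ and commute with conjugation. They come from the two
elementary generators of $\Out^+(\Pi)\cong\SL_2(\bZ)$, so $\Out^+(\Pi)$-orbits
are orbits of $\langle\gamma_1,\gamma_2\rangle$ on conjugacy classes of pairs.
The group $A_{a,b}$ is the stabilizer, under conjugation, of the
$\langle\gamma_1\rangle$-orbit of $(a,b)$.

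Direct substitution gives
\[
\gamma_1\gamma_2\gamma_1(a,b)=\gamma_2\gamma_1\gamma_2(a,b)=a\cdot(b,a^{-1}).
\]
Thus conjugation by $\gamma_1\gamma_2\gamma_1$ exchanges $\gamma_1$ and
$\gamma_2$, and $\delta:=(\gamma_1\gamma_2\gamma_1)^2$ commutes with both.
Iterating the last formula,
\begin{equation}\label{eq_delta}
\delta(a,b)=ab\cdot(a^{-1},b^{-1}),\qquad\delta^2(a,b)=[a,b]\cdot(a,b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_group}]
Let $\Omega$ be the set of pairs with commutator $c$ whose class lies in $\cO$.
It is stable under $\gamma_1$ and $\gamma_2$, and $C_G(c)\bs\Omega=\cO$. Let
$H:=C_G(c)\times\bZ$ act on $\Omega$ by $(g,n)x:=g\cdot\delta^nx$. This action
commutes with $\gamma_1$ and $\gamma_2$, and $H\bs\Omega=\ol\cO$ by
\eqref{eq_delta}. Define a homomorphism
\[
\psi:H\to K,\qquad\psi(g,n):=\chi(g^2c^n).
\]
Suppose $(g,n)$ stabilizes the $\langle\gamma_1\rangle$-orbit of
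$(a,b)\in\Omega$. Then so does its square, which by \eqref{eq_delta} acts as
conjugation by $g^2c^n$. Hence $g^2c^n\in A_{a,b}$, and $\psi(g,n)=0$.

So there is a $\psi$-function on $\langle\gamma_1\rangle\bs\Omega$, that is, a
$\psi$-function $F$ on $\Omega$ with $F\circ\gamma_1=F$.
Lemma~\ref{lemma_transfer} gives $\Ver(\gamma_1)=0$. Then $\Ver(\gamma_2)=0$ by
conjugacy, and so $\Ver(\delta)=0$. On the other hand, $\delta$ acts as
$(1,1)\in H$, so $F\circ\delta=F+\chi(c)$ and
$\Ver(\delta)=|\ol\cO|\,\chi(c)$.
\end{proof}

\subsection{Explicit moduli}

We use two results from group theory.
\begin{itemize}
\item If $Z$ is a central subgroup of index $n$ in a finite group $B$, then
$g\mapsto g^n$ is a homomorphism $B\to Z$ \cite[Chapter 5]{Isaacs}.
\item If $G$ is a nonabelian finite simple group not isomorphic to any
$\PSL_2(\bF_q)$, then its abelian subgroups have order less than $|G|^{1/3}$
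\cite[Theorem A]{Vdovin}. As in \cite{Chen}, this is needed only for
Corollary~\ref{cor_group}(b).
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor_group}]
By the first result, $\chi(g):=g^{d'm'}$ is a homomorphism
$C_G(c)\to\langle c\rangle$. If $(a,b)$ is a generating pair with commutator
$c$ and $g\in A_{a,b}$, then $g^{d'}\in A_{a,b}\cap\langle c\rangle$, so
$\chi(g)=1$. Theorem~\ref{thm_group} gives $c^{d'm'|\ol\cO|}=1$, which is
\eqref{eq_comb}. With $k:=\ord_\ell m'$, it follows that
\begin{equation}\label{eq_val}
\ord_\ell|\ol\cO|\ge r-k-\ord_\ell d'.
\end{equation}

For (a) and (b) we may assume $G$ is nonabelian, as otherwise $r=0$. In case
(b), take $j=0$. Choose a generating pair $(a,b)$ and an element
$g\in A_{a,b}$ of order $\ell^k$. The conjugate $g':=b^{-1}gb$ lies in
$\langle a\rangle g$, so it commutes with $g$.

The group $D:=\langle g\rangle\cap\langle g'\rangle$ is centralized by $a$. It
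is normalized by $b$, since $D$ and $b^{-1}Db$ are subgroups of the same order
in the cyclic group $\langle g'\rangle$. So $D$ is a cyclic, hence proper,
normal subgroup of $G$, and $|D|\le\ell^j$. Thus $Q:=\langle g,g'\rangle$ is an
abelian group of exponent $\ell^k$ with
\[
|Q|\ge\ell^{2k-j}.
\]

(a) A Sylow $\ell$-subgroup of $G$ containing $Q$ has a cyclic subgroup of
order $\ell^r$, hence of index $\ell^s$. This subgroup meets $Q$ in at most
$\ell^k$ elements, so $|Q|\le\ell^{k+s}$. Hence $k\le s+j$. Since
$\ord_\ell d'\le s$, the claim follows from \eqref{eq_val}.

(b) By Vdovin's theorem, abelian subgroups of $G$ have order less than
$\ell^{r+1}$. Applied to $Q$, this gives $2k\le r$. Also $\ell\nmid d'$, since a
subgroup of order $\ell$ in $C_G(c)/\langle c\rangle$ would have abelian
preimage of order $\ell|c|\ge\ell^{r+1}$. Now apply \eqref{eq_val}.
\end{proof}

\section{Applications to Markoff triples}\label{s_markoff}

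\subsection{Orbits on generalized Markoff surfaces}

For $a,b\in\SL_2(\bF_q)$, the triple $(x,y,z)=(\tr a,\tr b,\tr ab)$ satisfies
\eqref{eq_markoff} with $t=\tr[a,b]$. By Macbeath
\cite[Theorems 1 and 3]{Macbeath}, every triple in $\bF_q^3$ arises in this
way, and if $t\ne2$ the pair is unique up to conjugation over $\ol{\bF_q}$. By
the Noether--Deuring theorem, it is then unique up to conjugation in
$\GL_2(\bF_q)$. On triples, $\iota$ acts trivially, and
\[
\gamma_1(x,y,z)=(x,\,xy-z,\,y),\qquad\gamma_2(x,y,z)=(z,\,y,\,yz-x).
\]
Both maps preserve the union of the coordinate axes, and hence its complement.

\begin{proof}[Proof of Theorem~\ref{thm_markoff}]
Take $G=\GL_2(\bF_q)$. The orbit of the given point is identified with an orbit
$\cO=\ol\cO$ of conjugacy classes of pairs. Let $(a,b)$ be any of its pairs, and
put $c=[a,b]$. The orbit avoids the axes, so $\tr b$ and $\tr ab$ are not both
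zero.

We claim that $a$ and $c$ do not commute. Since $cb=aba^{-1}$, every matrix $h$
commuting with $a$ satisfies $\tr(h(c-1)b)=0$. Now $\det(c-1)=2-t\ne0$. If $c$
commuted with $a$, we could take $h=(c-1)^{-1}$ and $h=a(c-1)^{-1}$, obtaining
$\tr b=\tr ab=0$. This proves the claim.

In particular $c$ is not scalar. The centralizer of a nonscalar $2\times2$
matrix is commutative, so $C_G(c)$ is abelian. For the same reason, elements of
$A_{a,b}$ are scalar, since they commute with both $a$ and $c$. So
Theorem~\ref{thm_group} applies to the quotient map
$\chi:C_G(c)\to C_G(c)/\bF_q^\times$. It shows that $c^{|\cO|}$ is scalar, that
is, $n$ divides $|\cO|$.
\end{proof}

\subsection{Strong approximation}

We finish by recalling Chen's main application. Let $\mathbb{X}^*(p)$ be the
set of nonzero solutions of $x^2+y^2+z^2=xyz$ in $\bF_p$. Let $\Gamma$ be the
group generated by the coordinate permutations and
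$(x,y,z)\mapsto(x,y,xy-z)$. Bourgain, Gamburd and Sarnak
\cite[Theorem 1]{BGS} proved that for each $\epsilon>0$ and all large $p$, some
$\Gamma$-orbit contains all but at most $p^\epsilon$ points of
$\mathbb{X}^*(p)$.

\begin{cor}[{\cite[Theorem 1.2.6]{Chen}}]
For all sufficiently large primes $p$, the group $\Gamma$ is transitive on
$\mathbb{X}^*(p)$, and every solution modulo $p$ lifts to an integral solution.
\end{cor}

\begin{proof}
Points of $\mathbb{X}^*(p)$ have at least two nonzero coordinates, and
$\gamma_1,\gamma_2\in\Gamma$. By Theorem~\ref{thm_markoff} with $t=-2$, every
$\Gamma$-orbit has size divisible by $p$ when $p$ is odd. Taking
$\epsilon=1/2$ above, there is no room for a second orbit. The unique orbit
contains the reduction of $(3,3,3)$, so its points lift.
\end{proof}

A proof of transitivity for every prime $p\ge5$, which also uses divisibility
by $p$, is given in the recent preprint \cite{Jabara}.

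\end{document}
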